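\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb,mathrsfs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Acal{\mathcal{A}}
\newcommand\Gcal{\mathcal{G}}
\newcommand\Jcal{\mathcal{J}}
\newcommand\Mcal{\mathcal{M}}
\newcommand\Cscr{\mathscr{C}}
\newcommand\SE{\mathrm{SE}(3)}
\newcommand\wt{\widetilde}

\begin{document}

\begin{center}
{\bf\Large Density of iterated B\"acklund transforms\\[1mm] of pseudospherical surfaces}
\end{center}
\begin{center}
Claude\\
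Autonomous unpublished manuscript
\end{center}

\medskip

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
We prove a Runge theorem for the classical transformations of surfaces of constant curvature $-1$ in $\R^3$. Given two such surfaces, parametrized by asymptotic coordinates on a convex domain, each one is a smooth limit of iterated Bianchi transforms of the other. The same is true for B\"acklund transforms of any one fixed angle. The surfaces need only be smooth, they may have singular points, and the approximation can be combined with jet interpolation. This answers, in the sense of approximation, the question of how many surfaces are reached by iterating Bianchi's construction, which goes back to Lie in 1880. It follows that soliton solutions are dense among all smooth solutions of the sine-Gordon equation.

\smallskip
\noindent{\bf Keywords}\hspace*{0.1cm}
Pseudospherical surface, B\"acklund transformation, sine-Gordon equation, Runge approximation, soliton.

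\smallskip
\noindent{\bf Mathematics Subject Classification (2020)}\hspace*{0.1cm}
53A05, 37K35, 35Q51, 30E10.
}
\end{quote}

\section{Introduction}\label{sec:intro}

A {\em pseudospherical front} on a simply connected domain $\Omega\subset\R^2$ is a smooth map $f:\Omega\to\R^3$ together with a smooth unit vector field $\nu:\Omega\to\mathbb S^2$ such that
\begin{equation}\label{eq:front}
|f_x|=|f_y|=1,\qquad f_x=\nu\times\nu_x,\qquad f_y=\nu_y\times\nu .
\end{equation}
The oriented angle $\varphi$ from $f_x$ to $f_y$ solves the sine-Gordon equation
\begin{equation}\label{eq:sg}
\varphi_{xy}=\sin\varphi .
\end{equation}
Where $\sin\varphi\neq0$, the map $f$ is an immersion of Gauss curvature $-1$, and every surface of curvature $-1$ has local parametrizations of this kind.

In 1879 Bianchi \cite{Bianchi} found that such a surface can be moved a unit distance along a suitable tangent vector field to give a new one, with perpendicular tangent planes at corresponding points. B\"acklund \cite{Backlund} replaced the right angle by any constant angle $\theta\in(0,\pi)$. Each transformation depends on one constant of integration, so by repeating it one obtains families with arbitrarily many parameters. Lie \cite{Lie} observed that, after the first step, the repetition only requires quadratures, and he raised the question of how far these families go towards exhausting all surfaces of constant curvature. He approached it at the formal level, by asking whether their members satisfy any further differential equation. See \cite{RogersSchief} for the classical theory.

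One cannot reach every surface, because the transforms of an analytic front are analytic, and most fronts are not. The meaningful question is therefore whether every surface is a {\em limit} of iterated transforms of a given one. We show that this is always so. The following is a special case of Theorem \ref{th:main}.

\begin{theorem}\label{th:intro}
Let $f_0$ and $f$ be pseudospherical fronts on a convex domain $\Omega\subset\R^2$, and fix $\theta\in(0,\pi)$. Given a compact set $K\subset\Omega$, a point $p\in K$, an integer $r\ge1$, and $\varepsilon>0$, there are fronts $f_1,\ldots,f_N$ on $\Omega$ such that each $f_j$ is a B\"acklund transform of $f_{j-1}$ of angle $\theta$, we have $\|f_N-f\|_{\Cscr^r(K)}<\varepsilon$, and $f_N-f$ vanishes to order $r$ at $p$.
\end{theorem}

The angle is the same at all steps, the initial front is arbitrary, and no rigid motion is applied at the end. If $f$ is an immersion on $K$, then so is $f_N$ for small $\varepsilon$. Taking $\theta=\pi/2$ and letting $f_0$ be Beltrami's pseudosphere gives the following answer to Lie's question.

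\begin{corollary}\label{co:Lie}
The iterated Bianchi transforms of one fixed pseudosphere are dense, in the topology of smooth convergence on compact sets, among all pseudospherical fronts on any convex domain.
\end{corollary}

Let us place this among earlier results. Uhlenbeck \cite{Uhlenbeck} and Terng and Uhlenbeck \cite{TerngUhlenbeck} identified B\"acklund transformations with the action of the simplest rational loops, and iterates with a repeated parameter have been computed explicitly; see for instance \cite{Hlavac}. On the other hand, all solutions of \eqref{eq:sg} are described by the nonlinear d'Alembert formula of Krichever \cite{Krichever} and Toda \cite{Toda}. For the Korteweg--de Vries equation, limits of solitons were studied by Segal and Wilson \cite{SegalWilson} within their Grassmannian, whose points give analytic solutions, and by Marchenko \cite{Marchenko}. For the nonlinear Schr\"odinger equation, particular solutions have been obtained as limits of multi-solitons in \cite{AGRS,BGO}. To our knowledge, no theorem was available on the approximation of an arbitrary smooth pseudospherical surface by B\"acklund transforms of another, even with varying angles.

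The proof has three ingredients. A front is determined by two asymptotic curves through a point. We encode the curvature of each of them by an element of a convolution algebra, following the idea of Simon's $A$-function in inverse spectral theory \cite{Simon}, and B\"acklund transformations become fractional linear maps of this algebra. Next, a whole chain of transformations is recorded by one rational matrix function $g(z)$, as in \cite{TerngUhlenbeck}. Its germ at $z=\infty$ acts on the first curve, its germ at $z=0$ acts on the second, and its $1$-jet at $z=-i$ gives the position in space. Finally, the poles of $g$ are confined to the two points $\pm\tan(\theta/2)$, but Runge's theorem allows us to prescribe the three germs approximately and independently. In this last step we pass from a Lie algebra to a group as in \cite[Sec.\ 3.5]{PressleySegal} and \cite{AndersenLempert}.

\subsubsection*{Organization of the paper}
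Section \ref{sec:prelim} fixes the notation and states three lemmas, from which the main theorem is deduced in Section \ref{sec:main}. The first lemma is proved in Sections \ref{sec:response} to \ref{sec:approx}, and the other two in Section \ref{sec:rest}. Section \ref{sec:solitons} concerns solitons and the hypothesis on the domain.

\section{Preliminaries and key lemmas}\label{sec:prelim}

\subsection{Fronts and their transforms}
We write $\N=\{1,2,\ldots\}$ and denote by $\|\cdot\|_{r,K}$ the $\Cscr^r$ norm on a compact set $K$. Smooth means $\Cscr^\infty$, and {\em front} means pseudospherical front. An {\em angle function} of a front is a smooth function $\varphi$ with
\[
f_y=\cos\varphi\,f_x+\sin\varphi\;\nu\times f_x ;
\]
it is unique up to adding a constant in $2\pi\Z$. The {\em frame} of the front is the map $F:\Omega\to\SE$ into the group of orientation preserving rigid motions given by
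\[
F(p)(v_1,v_2,v_3)=\big(f+v_1f_x+v_2\,\nu\times f_x+v_3\nu\big)(p).
\]
By \eqref{eq:front}, each of the vector fields $v=f_x$, $\nu\times f_x$, $\nu$ satisfies
\begin{equation}\label{eq:frame}
v_x=(f_x-\varphi_x\nu)\times v,\qquad v_y=-f_y\times v .
\end{equation}
This amounts to a linear system for $F$ whose coefficients are $\varphi_x$, $\cos\varphi$, $\sin\varphi$, and constants. Its compatibility condition is \eqref{eq:sg}. Hence a solution of \eqref{eq:sg} on $\Omega$ and a value of $F$ at one point determine a unique front.

We use the following standard facts on the Goursat problem, all obtained by Picard iteration of
\[
\varphi(x,y)=\varphi(x,y_0)+\varphi(x_0,y)-\varphi(x_0,y_0)+\int_{x_0}^x\!\int_{y_0}^y\sin\varphi .
\]
On a product of two intervals, a solution of \eqref{eq:sg} is determined by its values on one horizontal and one vertical segment crossing the product. These values can be any smooth functions that agree at the crossing point. On compact rectangles the solution depends continuously on the data in every $\Cscr^r$ norm, and smoothly on parameters.

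From now on we fix $\theta\in(0,\pi)$ and set $s=\tan(\theta/2)>0$. If $\varphi$ solves \eqref{eq:sg}, then the system
\begin{equation}\label{eq:BT}
\delta_x=s\sin\beta,\qquad \beta_y=s^{-1}\sin\delta,\qquad\text{where }\ \beta=\frac{\wt\varphi+\varphi}2,\quad \delta=\frac{\wt\varphi-\varphi}2,
\end{equation}
is compatible. It has a unique solution $\wt\varphi$ on $\Omega$ with a given value at one point. If $\varphi$ is an angle function of a front $f$, put $e=\cos\beta\,f_x+\sin\beta\,\nu\times f_x$ and
\begin{equation}\label{eq:BTgeom}
\wt f=f+\sin\theta\,e,\qquad \wt\nu=\cos\theta\,\nu+\sin\theta\;\nu\times e .
\end{equation}
Writing $n=\wt\nu\times e$, one finds from \eqref{eq:frame} and \eqref{eq:BT} that
\begin{equation}\label{eq:BTder}
\begin{aligned}
\wt f_x&=\cos\beta\,e-\sin\beta\,n, &\qquad \wt\nu_x&=-\sin\beta\,e-\cos\beta\,n,\\
\wt f_y&=\cos\delta\,e+\sin\delta\,n, & \wt\nu_y&=-\sin\delta\,e+\cos\delta\,n .
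\end{aligned}
\end{equation}
So $(\wt f,\wt\nu)$ is a front with angle function $\wt\varphi$. It is called a {\em B\"acklund transform of $f$ of angle $\theta$}, and a {\em Bianchi transform} if $\theta=\pi/2$. Formulas \eqref{eq:BTgeom} and \eqref{eq:BTder} also show that at each point
\begin{equation}\label{eq:screw}
\wt F=F\circ M(\beta),
\end{equation}
where $M(\beta)\in\SE$ is the rotation by $-\theta$ about the vector $\mathbf e_\beta=(\cos\beta,\sin\beta,0)$, followed by the translation by $\sin\theta\,\mathbf e_\beta$.

\begin{definition}\label{def:chain}
A {\em chain} is a sequence of fronts $f_0,f_1,\ldots$ with angle functions $\varphi_0,\varphi_1,\ldots$ in which consecutive terms are related by \eqref{eq:BT} and \eqref{eq:BTgeom}. If $0\in\Omega$, its {\em parameters} are the numbers $\beta_j=\frac12(\varphi_j+\varphi_{j-1})(0)$, $j\ge1$.
\end{definition}

Given $f_0$ and $\varphi_0$, the parameters are arbitrary real numbers. They determine the chain, which depends smoothly on them.

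\begin{definition}
A domain $\Omega\subset\R^2$ is {\em orthoconvex} if its intersection with every horizontal line and every vertical line is an interval, possibly empty.
\end{definition}

Such a domain retracts along vertical segments onto a graph over an interval, so it is simply connected.

\subsection{Key lemmas}
The first of the following lemmas carries the main content of the paper.

\begin{lemma}[Approximation with parameters]\label{lem:approx}
Let $f_0$ be a front on $\R^2$ with angle function $\varphi_0$. Let $T$ be a closed Euclidean ball and let $f^t$, $t\in T$, be a smooth family of fronts on $\R^2$ with frames $F^t$ and a smooth family of angle functions $\psi^t$. Given $L>0$, $r\in\N$, and $\varepsilon>0$, there are continuous functions $\beta_1,\ldots,\beta_N:T\to\R$ such that the frame $F_N^t$ and the angle function $\varphi_N^t$ of the last term of the chain starting at $f_0$ with parameters $\beta_j(t)$ satisfy
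\[
\|F^t_N-F^t\|_{r,[0,L]^2}+\|\varphi^t_N-\psi^t\|_{r,[0,L]^2}<\varepsilon\quad\text{for all }t\in T.
\]
\end{lemma}

\begin{lemma}[Extension]\label{lem:ext}
Every smooth solution of \eqref{eq:sg} on an orthoconvex domain $\Omega$ extends to a smooth solution on the product of the two coordinate projections of $\Omega$.
\end{lemma}

For a finite set $\Lambda\subset\R^2$ and $k\in\N$, let $d=(2k+1)\,\#\Lambda$ and let $\Jcal(\varphi)\in\R^d$ be the list of the numbers
\[
\varphi(p),\quad \partial_x^j\varphi(p),\quad \partial_y^j\varphi(p)\qquad(p\in\Lambda,\ 1\le j\le k).
\]
For a solution of \eqref{eq:sg} this list determines the whole $k$-jet on $\Lambda$, since the equation expresses each mixed derivative through derivatives of lower order.

\begin{lemma}[Variation of jets]\label{lem:jets}
Let $\psi$ be a smooth solution of \eqref{eq:sg} on $\R^2$, and let $\Lambda\subset(0,\infty)^2$ be a finite set with no two points on a horizontal or vertical line. There is a smooth family of solutions $\psi^\tau$ on $\R^2$, $\tau\in\R^d$, such that $\psi^0=\psi$ and $\tau\mapsto\Jcal(\psi^\tau)$ is a local diffeomorphism at $0$.
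\end{lemma}

\section{Approximation by iterated B\"acklund transforms}\label{sec:main}

We now state the main result, which contains Theorem \ref{th:intro}.

\begin{theorem}\label{th:main}
Let $\Omega\subset\R^2$ be an orthoconvex domain and let $f_0$ and $f$ be fronts on $\Omega$ with angle functions $\varphi_0$ and $\psi$. Let $K\subset\Omega$ be compact, let $\Lambda\subset\Omega$ be a finite set with no two points on a horizontal or vertical line, and let $p_0\in\Lambda$. For any $\theta\in(0,\pi)$, $r,k\in\N$, and $\varepsilon>0$ there is a chain $f_0,\ldots,f_N$ of B\"acklund transforms of angle $\theta$ on $\Omega$ with the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item\label{m:a} $\|f_N-f\|_{r,K}+\|\nu_N-\nu\|_{r,K}+\|\varphi_N-\psi\|_{r,K}<\varepsilon$.
\item\label{m:b} $\varphi_N-\psi$ vanishes to order $k$ at every point of $\Lambda$.
\item\label{m:c} $f_N-f$ and $\nu_N-\nu$ vanish to order $k$ at $p_0$.
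\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:main} assuming Lemmas \ref{lem:approx}, \ref{lem:ext}, and \ref{lem:jets}]
By Lemma \ref{lem:ext} and \eqref{eq:frame}, both fronts extend to an open rectangle, so we may assume that $\Omega$ is one. Choose a compact rectangle $Q\subset\Omega$ containing $K\cup\Lambda$ in its interior. After a translation, its lower left corner is the origin and $Q\subset[0,L]^2$ for some $L$. Extend the Goursat data of $\varphi_0$ and $\psi$ smoothly from the two sides of $Q$ through $0$ to the coordinate axes. This gives fronts on $\R^2$ which agree with the given ones on $Q$. By uniqueness in \eqref{eq:BT}, two chains with the same parameters whose initial terms agree on $Q$ agree on $Q$. We may therefore assume that $\Omega=\R^2$.

We obtain the interpolation by approximating a whole family and then selecting a member, in the way periods are corrected in the theory of minimal surfaces \cite[Ch.\ 3]{AFL}. Let $\psi^\tau$ be given by Lemma \ref{lem:jets}, and let $A$ be a local parametrization of $\SE$ by a neighborhood of $0\in\R^6$ with $A(0)=F(p_0)$, where $F$ is the frame of $f$. For $t=(\tau,\tau')\in\R^d\times\R^6$ near $0$, let $f^t$ be the front with angle function $\psi^t:=\psi^\tau$ and $F^t(p_0)=A(\tau')$. Thus $f^0=f$. Choose a closed ball $T$ centered at $0$ so small that
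\[
\Psi:T\to\R^{d+6},\qquad \Psi(t)=\big(\Jcal(\psi^t),\,A^{-1}(F^t(p_0))\big),
\]
is a diffeomorphism onto its image, and that
\[
\|f^t-f\|_{r,K}+\|\nu^t-\nu\|_{r,K}+\|\psi^t-\psi\|_{r,K}<\varepsilon/2\quad\text{for all }t\in T.
\]
Apply Lemma \ref{lem:approx} to this family, with $\max\{r,k\}$ in place of $r$. If the approximation is close enough, then the resulting chain satisfies \ref{m:a} for every $t\in T$, and the continuous map
\[
\wt\Psi(t)=\big(\Jcal(\varphi_N^t),\,A^{-1}(F_N^t(p_0))\big)
\]
is defined on $T$ and satisfies $|\wt\Psi-\Psi|<\mathrm{dist}(\Psi(0),\Psi(\partial T))$. Its Brouwer degree over $\Psi(0)$ is then $\pm1$, so $\wt\Psi(t)=\Psi(0)$ for some $t\in T$. The chain with this value of $t$ satisfies \ref{m:b} and $F_N^t(p_0)=F(p_0)$. These two facts and \eqref{eq:frame} give \ref{m:c}.
\end{proof}

A single infinite chain can be used to approximate all fronts.

\begin{corollary}\label{co:universal}
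Let $f_0$ be a front on an orthoconvex domain $\Omega\ni0$. For all $(\beta_j)$ in a dense $G_\delta$ subset of $\R^\N$, the chain starting at $f_0$ with parameters $\beta_j$ is dense in the space of all fronts on $\Omega$.
\end{corollary}

\begin{proof}
The space of fronts, with the topology of smooth convergence on compact sets, has a countable base of nonempty open sets $U$. The set of sequences for which some $f_j$ lies in $U$ is open in the product topology. It is dense, since Theorem \ref{th:main} allows us to continue any finite chain until it enters $U$. Baire's theorem concludes the proof.
\end{proof}

\section{A first step towards Lemma \ref{lem:approx}: the response function}\label{sec:response}

Let $\Acal_0=\Cscr^\infty([0,\infty),\R)$ with the convolution product
\[
(h*k)(\alpha)=\int_0^\alpha h(\alpha-\tau)k(\tau)\,d\tau,
\]
and let $\Acal=\R\oplus\Acal_0$ be the commutative algebra obtained by adjoining a unit $1$. Products in $\Acal$ are written by juxtaposition. The formula
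\begin{equation}\label{eq:conv}
(h*k)'=h(0)k+h'*k
\end{equation}
shows that $\Acal^{r,L}=\R\oplus\Cscr^r([0,L])$ is a Banach algebra, up to rescaling the norm, and that convolution with $h\in\Cscr^r$ is bounded from $\Cscr^{j-1}$ to $\Cscr^j$ for $1\le j\le r$. If $|h|\le C$ on $[0,L]$, then its $n$-th convolution power is bounded by $C^nL^{n-1}/(n-1)!$. It follows that the Neumann series of $1+h$ always converges. Thus $1+h$ is invertible, both in $\Acal^{r,L}$ and in $\Acal$.

Let $w\in\Acal_0$ be the constant function with value one. Multiplication by $w$ is integration from $0$, and $w^n(\alpha)=\alpha^{n-1}/(n-1)!$. Hence $w$ can be substituted for $\zeta$ in any real power series converging near $\zeta=0$. This substitution is an algebra homomorphism. By the Cauchy estimates, it takes uniform convergence on a disc around $0$ to convergence in every $\Acal^{r,L}$.

The $2\times2$ matrices over $\Acal$ which are congruent to the identity modulo $\Acal_0$ form a group. It acts on $\Acal_0$ by
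\[
\begin{pmatrix}a&b\\c&d\end{pmatrix}\cdot m=(am+b)(cm+d)^{-1}.
\]
Scalar matrices act trivially, and the action is continuous in each $\Acal^{r,L}$. We shall use the real matrices
\[
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad S(\beta)=e^{\beta J}\sigma .
\]
They satisfy $S(\beta)^2=1$, $S(\beta+\pi)=-S(\beta)$, $\sigma S(\beta)\sigma=S(-\beta)$, and
\[
S'(\beta)=JS(\beta)=-S(\beta)J=S(\beta+\pi/2).
\]

The next lemma is a version, for our first order system, of the $A$-equation in \cite{Simon}.

\begin{lemma}\label{lem:response}
For each $\kappa\in\Cscr^\infty(\R)$ there is a unique smooth function $h(x,\alpha)$ on $\R\times[0,\infty)$ such that
\begin{equation}\label{eq:A}
h_x=h_\alpha+\kappa(x)\,(h*h),\qquad h(x,0)=-\kappa(x),
\end{equation}
where the convolution is taken in $\alpha$. Set $\Mcal[\kappa]=h(0,\cdot)\in\Acal_0$. Then the following hold.
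\begin{enumerate}[label=\rm(\roman*)]
\item\label{r:i} If $\kappa$ depends smoothly on parameters, then so does $\Mcal[\kappa]$.
\item\label{r:ii} If $\Mcal[\kappa_n]\to\Mcal[\kappa]$ in $\Cscr^r([0,L])$, then $\kappa_n\to\kappa$ in $\Cscr^r([0,L])$.
\end{enumerate}
\end{lemma}

We call $\Mcal[\kappa]$ the {\em response function} of $\kappa$.

\begin{proof}
Integrating along the lines on which $x+\alpha$ is constant turns \eqref{eq:A} into
\begin{equation}\label{eq:Aint}
h(x,\alpha)=-\kappa(x+\alpha)-\int_0^\alpha\kappa(x+\alpha-\tau)\,(h*h)(x+\alpha-\tau,\tau)\,d\tau .
\end{equation}
Consider a triangle $\{x\ge a,\ \alpha\ge0,\ x+\alpha\le b\}$. Let $C>0$ bound $|\kappa|$ on $[a,b]$, and put $\mu=8C^2(b-a)$. In the norm $\sup e^{-\mu\alpha}|h|$ on continuous functions, the right side of \eqref{eq:Aint} maps the closed ball of radius $2C$ into the ball of radius $3C/2$, with Lipschitz constant at most $1/2$. This gives a continuous solution. It is unique because $C$ can be taken arbitrarily large, so the solutions on different triangles agree.

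The fixed point depends smoothly on $\kappa\in\Cscr^0([a,b])$ by the implicit function theorem. Since the solution for $\kappa(\cdot+\tau)$ is $h(\cdot+\tau,\cdot)$, all derivatives of $h$ with respect to $x$, and to any parameters, exist and are continuous. Then \eqref{eq:Aint} gives $h_\alpha=h_x-\kappa\,(h*h)$, and induction on the number of $\alpha$-derivatives shows that $h$ is smooth in all variables. This proves existence, uniqueness, and \ref{r:i}.

To prove \ref{r:ii}, we integrate along the same lines starting from $x=0$:
\[
h(x,\alpha)=h(0,x+\alpha)-\int_0^x h(\xi,0)\,(h*h)(\xi,x+\alpha-\xi)\,d\xi .
\]
The same identity holds for the solution $h_n$ associated to $\kappa_n$. For $0\le x\le L$ set
\[
D_n(x)=\max\big\{|\partial_\alpha^j(h_n-h)(x,\alpha)|:\ 0\le j\le r,\ 0\le\alpha\le L-x\big\}.
\]
Subtract the two identities, differentiate in $\alpha$, and use \eqref{eq:conv}. As long as $D_n\le1$ on $[0,x]$, we get $D_n(x)\le D_n(0)+C'\int_0^xD_n$, where $C'$ depends only on $h$, $r$, and $L$. Since $D_n$ is continuous and $D_n(0)\to0$, Gronwall's inequality shows that $D_n\to0$ uniformly on $[0,L]$. Now use the equation $h_x=h_\alpha-h(x,0)(h*h)$ and induction on $l$. It follows that $\partial_x^l\partial_\alpha^jh_n\to\partial_x^l\partial_\alpha^jh$ uniformly on $\{x,\alpha\ge0,\ x+\alpha\le L\}$ whenever $l+j\le r$. Setting $\alpha=0$ gives \ref{r:ii}.
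\end{proof}

The following rule is a form of Bianchi's permutability formula, with one of the two parameters replaced by $1/w$.

\begin{lemma}\label{lem:rule}
Let $c>0$, and let $\kappa,\wt\kappa,\beta\in\Cscr^\infty(\R)$ satisfy $\wt\kappa-\kappa=c\sin\beta$ and $\wt\kappa+\kappa=\beta'$. Then
\[
\Mcal[\wt\kappa]=\big(1+cwS(\beta(0))\big)\cdot\Mcal[\kappa].
\]
\end{lemma}

\begin{proof}
Put $m(x)=h(x,\cdot)\in\Acal_0$. After integration in $\alpha$, problem \eqref{eq:A} is equivalent to the Riccati equation $wm_x=m+\kappa w(1+m^2)$ in $\Acal$. With the column vector $v=(m,1)^{\mathsf T}$ and the matrix $U=\frac12\sigma+\kappa wJ$, it reads
\begin{equation}\label{eq:det}
\det(wv_x-Uv,\ v)=0 .
\end{equation}
Equation \eqref{eq:det} is preserved when $v$ is multiplied by an invertible element of $\Acal$ depending smoothly on $x$. Let $G=1+cwS(\beta)$ and $\wt U=\frac12\sigma+\wt\kappa wJ$. Since $\sigma S(\beta)-S(\beta)\sigma=-2\sin\beta\,J$, we have
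\[
\wt UG-GU=w(\wt\kappa-\kappa-c\sin\beta)J+cw^2(\wt\kappa+\kappa)JS(\beta)=wG_x .
\]
Hence $w(Gv)_x-\wt UGv=G(wv_x-Uv)$, and $Gv$ satisfies \eqref{eq:det} with $\wt U$ in place of $U$. The vector $Gv$ is an invertible multiple of $(G\cdot m,1)^{\mathsf T}$. So $G\cdot m$ solves \eqref{eq:A} for $\wt\kappa$, and uniqueness gives the result.
\end{proof}

Any response function can be moved close to any other by a polynomial matrix of a special form.

\begin{lemma}\label{lem:poly}
Let $T$ be a compact metric space, $m_0\in\Acal_0$, and $m^t\in\Acal_0$, $t\in T$, a family which is continuous in $\Cscr^r([0,L])$. Given $\eta>0$, there is a real polynomial $b^t(\zeta)$ of bounded degree, with $b^t(0)=0$ and coefficients continuous in $t$, such that the matrix
\[
B^t(\zeta)=\begin{pmatrix}1&b^t(\zeta)\\-b^t(-\zeta)&1\end{pmatrix}
\]
satisfies $\|B^t(w)\cdot m_0-m^t\|_{r,[0,L]}<\eta$ for all $t\in T$.
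\end{lemma}

\begin{proof}
To $b(\zeta)=\sum_{n\ge1}b_n\zeta^n$ associate the polynomial $p(\alpha)=\sum_{n\ge1} b_n\alpha^{n-1}/(n-1)!$, and write $\check p(\alpha)=p(-\alpha)$. Then $b(w)=p$ and $b(-w)=-\check p$ on $[0,\infty)$. Therefore
\begin{equation}\label{eq:diff}
B(w)\cdot m_0-m^t=\big(p-m^t+m_0-m_0m^t\check p\big)\,(1+m_0\check p)^{-1}.
\end{equation}
The right side makes sense in $\Acal^{r,L}$ for every $p\in\Cscr^r([-L,L])$ and is continuous in $(p,t)$. We first make it vanish.

By \eqref{eq:conv}, the $j$-th derivative at $0$ of $m_0m^t\check p$ only involves derivatives of $p$ at $0$ of order less than $j$. So there is a unique polynomial $p_-^t$ of degree at most $r$ which has the same $r$-jet at $0$ as
\[
p_+^t:=m^t-m_0+m_0m^t\,\check p_-^t .
\]
Let $p^t$ equal $p_-^t$ on $[-L,0]$ and $p_+^t$ on $[0,L]$. Then $t\mapsto p^t$ is continuous into $\Cscr^r([-L,L])$, and the right side of \eqref{eq:diff} vanishes for $p=p^t$. The Bernstein polynomials of $p^t$ converge to $p^t$ in $\Cscr^r([-L,L])$, uniformly in $t$ by compactness. One of sufficiently high degree gives $b^t$.
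\end{proof}

Note that $B^t(-\zeta)=JB^t(\zeta)J^{-1}$. The same symmetry appears in the next section.

\section{A second step: a Runge theorem for products}\label{sec:runge}

Let $T$ be a compact metric space. Let $D\subset\C\cup\{\infty\}$ be the union of the four closed discs
\begin{equation}\label{eq:discs}
\{|z|\le\varrho\},\qquad\{|z|\ge1/\varrho\},\qquad\{|z-i|\le\varrho\},\qquad\{|z+i|\le\varrho\},
\end{equation}
where $\varrho>0$ is so small that they are pairwise disjoint and do not contain $\pm s$. Let $\mathfrak B$ be the Banach algebra of continuous maps from $T\times D$ to the complex $2\times2$ matrices, with the supremum of the operator norm. For continuous functions $\beta,\gamma:T\to\R$ put
\[
E(\beta,\gamma)=\frac{(z+sS(\beta))(z-sS(\gamma))}{z^2-s^2}\in\mathfrak B .
\]
Then $\det E(\beta,\gamma)=1$, $E(\beta,\beta)=1$, and $E(\beta,\gamma)^{-1}=E(\gamma,\beta)$. So the finite products of such elements form a group $\Gcal$, and its closure $\overline\Gcal$ in $\mathfrak B$ is a group too.

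Let $\mathfrak g\subset\mathfrak B$ be the real space of trace-free elements $X$ which are holomorphic in $z$ in the interior of $D$ and satisfy
\begin{equation}\label{eq:sym}
X(t,\bar z)=\overline{X(t,z)},\qquad X(t,-z)=JX(t,z)J^{-1},\qquad X(t,\infty)=0 .
\end{equation}

\begin{lemma}\label{lem:runge}
We have $\exp X\in\overline\Gcal$ for every $X\in\mathfrak g$.
\end{lemma}

\begin{proof}
Let $\mathfrak h=\{X\in\mathfrak B:\exp(\tau X)\in\overline\Gcal\text{ for all }\tau\in\R\}$. This is a closed real Lie subalgebra of $\mathfrak B$, by the product formulas
\[
e^{X+Y}=\lim_{n\to\infty}\big(e^{X/n}e^{Y/n}\big)^n,\qquad e^{[X,Y]}=\lim_{n\to\infty}\big(e^{X/n}e^{Y/n}e^{-X/n}e^{-Y/n}\big)^{n^2}.
\]
It contains $c'(0)$ for every differentiable curve $c$ in $\Gcal$ with $c(0)=1$, because $c(\tau/n)^n\to\exp(\tau c'(0))$. We must show that $\mathfrak g\subset\mathfrak h$.

Write $u=(z^2-s^2)^{-1}$. For a continuous function $a:T\to\R$ and a constant $\beta$, the curve $c(\tau)=E(\beta+\tau a,\beta)$ shows that
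\[
a\,u\,\big(szS(\beta+\pi/2)-s^2J\big)\in\mathfrak h .
\]
Replace $\beta$ by $\beta+\pi$ and take the sum and the difference. We find that $auJ$ and $azuS(\beta)$ lie in $\mathfrak h$ for all $a$ and $\beta$. Since $[J,S(\beta)]=2S(\beta+\pi/2)$, induction gives $azu^nS(\beta)\in\mathfrak h$ for all $n\ge1$. Since $[S(0),S(\pi/2)]=-2J$, we also get
\[
az^2u^{n+1}J=a(u^n+s^2u^{n+1})J\in\mathfrak h\qquad(n\ge1),
\]
and hence $au^nJ\in\mathfrak h$ for all $n\ge1$. Thus $\mathfrak h$ contains every element
\begin{equation}\label{eq:span}
a(t)\big(R_0(z)J+R_1(z)\sigma+R_2(z)J\sigma\big)
\end{equation}
in which the $R_j$ are real rational functions vanishing at $\infty$ with poles only at $\pm s$, the function $R_0$ is even, and $R_1$ and $R_2$ are odd.

Let $X\in\mathfrak g$ and fix $t_0\in T$. By \eqref{eq:sym}, the coefficients of $X(t_0,\cdot)$ in the basis $J,\sigma,J\sigma$ commute with conjugation, vanish at $\infty$, and have the parities just listed. The complement of $D$ in the sphere is connected and contains $s$. By Runge's theorem, each coefficient is a uniform limit on $D$ of rational functions with a pole only at $s$. Subtracting their values at $\infty$ and averaging over $z\mapsto-z$ and conjugation gives approximants as in \eqref{eq:span}. Finally, $X$ is a uniform limit of sums $\sum_ja_j(t)X(t_j,z)$, where $(a_j)$ is a partition of unity on $T$. Hence $X\in\mathfrak h$.
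\end{proof}

\section{Proof of Lemma \ref{lem:approx}}\label{sec:approx}

For a solution $\varphi$ of \eqref{eq:sg} on $\R^2$ we set
\[
\Mcal_1[\varphi]=\Mcal\big[\tfrac12\varphi_x(\cdot,0)\big],\qquad \Mcal_2[\varphi]=\Mcal\big[-\tfrac12\varphi_y(0,\cdot)\big].
\]
The matrices $i\sigma$, $iJ\sigma$, $J$ multiply like the three imaginary quaternion units, and we use them, in this order, to identify $\R^3$ with the imaginary quaternions. Then $iS(\beta)=\mathbf e_\beta$. If $q(\lambda)$ is a curve of unit quaternions defined for real $\lambda$ near $1$, let $\Sigma(q)\in\SE$ be the motion
\[
v\longmapsto q(1)\,v\,q(1)^{-1}+2q'(1)q(1)^{-1}.
\]
We have $\Sigma(q_1q_2)=\Sigma(q_1)\circ\Sigma(q_2)$. This is the map behind Sym's formula \cite{Sym}.

\begin{claim}\label{cl:chain}
Consider a chain $f_0,\ldots,f_N$ on $\R^2$ with parameters $\beta_j$, where $N$ is a multiple of $4$. Put $\rho_j=\exp(\frac12\varphi_j(0)J)$ and
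\begin{equation}\label{eq:g}
g(z)=\frac{(z+sS(\beta_N))\cdots(z+sS(\beta_1))}{(z^2-s^2)^{N/2}} .
\end{equation}
Define $g_1(\zeta)=g(1/\zeta)$, $g_2(\zeta)=\rho_0^{-1}g(0)^{-1}g(\zeta)\rho_0$, and $q(\lambda)=g(-i\lambda)^{-1}$. Then:
\begin{enumerate}[label=\rm(\Roman*)]
\item\label{c:1} $\Mcal_1[\varphi_N]=g_1(w)\cdot\Mcal_1[\varphi_0]$.
\item\label{c:2} $\Mcal_2[\varphi_N]=g_2(w)\cdot\Mcal_2[\varphi_0]$, and $g(0)=\rho_N\rho_0^{-1}$.
\item\label{c:3} $F_N(0)=F_0(0)\circ\Sigma(q)$.
\end{enumerate}
\end{claim}

\begin{proof}
By \eqref{eq:BT}, Lemma \ref{lem:rule} applies on the $x$-axis with $c=s$ and
\[
\kappa=\tfrac12\partial_x\varphi_{j-1},\qquad\wt\kappa=\tfrac12\partial_x\varphi_j,\qquad\beta=\tfrac12(\varphi_j+\varphi_{j-1}).
\]
The matrix $g_1(\zeta)$ is a scalar multiple of $(1+s\zeta S(\beta_N))\cdots(1+s\zeta S(\beta_1))$, so \ref{c:1} follows.

On the $y$-axis the same lemma applies with $c=1/s$ and
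\[
\kappa=\tfrac{(-1)^{j}}2\,\partial_y\varphi_{j-1},\qquad\wt\kappa=\tfrac{(-1)^{j+1}}2\,\partial_y\varphi_j,\qquad\beta=\tfrac{(-1)^{j+1}}2(\varphi_j-\varphi_{j-1}).
\]
Set $\delta_j=\frac12(\varphi_j-\varphi_{j-1})(0)$. Since $N$ is even, we get $\Mcal_2[\varphi_N]=Y(w)\cdot\Mcal_2[\varphi_0]$, where
\[
Y=Y_N\cdots Y_1,\qquad Y_j(\zeta)=1+s^{-1}\zeta\,S\big((-1)^{j+1}\delta_j\big).
\]
On the other hand, $S(\beta_j)=\rho_j\sigma\rho_{j-1}^{-1}$ and $1=\rho_je^{-\delta_jJ}\rho_{j-1}^{-1}$, so
\[
z+sS(\beta_j)=s\,\rho_j\big(1+s^{-1}zS(-\delta_j)\big)\sigma\rho_{j-1}^{-1}.
\]
Multiply these identities and use $\sigma S(-\delta_j)\sigma=S(\delta_j)$ for odd $j$. The result is
\[
g(z)=(1-z^2/s^2)^{-N/2}\rho_NY(z)\rho_0^{-1},
\]
which gives \ref{c:2}.

Finally, $-i\lambda+sS(\beta)=-i(\lambda+s\mathbf e_\beta)$. Hence $q=q_1\cdots q_N$, where
\[
q_j(\lambda)=\frac{\lambda-s\mathbf e_{\beta_j}}{\sqrt{\lambda^2+s^2}}=\exp\big(-\arctan(s/\lambda)\,\mathbf e_{\beta_j}\big).
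\]
We have $q_j(1)=\exp(-\frac\theta2\mathbf e_{\beta_j})$ and $2q_j'(1)q_j(1)^{-1}=\sin\theta\,\mathbf e_{\beta_j}$. So $\Sigma(q_j)=M(\beta_j)$, and \ref{c:3} follows from \eqref{eq:screw}.
\end{proof}

We now work under the hypotheses of Lemma \ref{lem:approx}. Fix $\eta>0$.

\smallskip\noindent{\em Step 1: The matrix function to be approximated.}
For $l=1,2$, Lemmas \ref{lem:response}\ref{r:i} and \ref{lem:poly} give polynomial matrices $B_l^t$ such that
\begin{equation}\label{eq:Bl}
\big\|B_l^t(w)\cdot\Mcal_l[\varphi_0]-\Mcal_l[\psi^t]\big\|_{r,[0,L]}<\eta\quad\text{for all }t\in T .
\end{equation}
Choose the radius $\varrho$ in \eqref{eq:discs} so small that $\|B_l^t(\zeta)-1\|\le1/2$ for $|\zeta|\le\varrho$ and all $t$. Let $X_l^t(\zeta)$ be the trace-free part of $\log B_l^t(\zeta)$. It has real coefficients, it vanishes at $0$, and $X_l^t(-\zeta)=JX_l^t(\zeta)J^{-1}$. The matrices $\exp X_l^t$ and $B_l^t$ differ by a scalar factor, so they act in the same way on $\Acal_0$.

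Write the motion $F_0(0)^{-1}\circ F^t(0)$ as $v\mapsto \omega^tv(\omega^t)^{-1}+v^t$. Since $T$ is a ball, the unit quaternion $\omega^t$ can be chosen continuously, and it is a finite product of exponentials of continuous maps $T\to\R^3$. Put
\[
q^t(\lambda)=\exp\big(\tfrac12(\lambda-1)v^t\big)\,\omega^t,\qquad\text{so that}\qquad \Sigma(q^t)=F_0(0)^{-1}\circ F^t(0).
\]
Define $g^*\in\mathfrak B$ by
\[
g^*(t,z)=\begin{cases}
\exp X_1^t(1/z), & |z|\ge1/\varrho,\\[1mm]
\exp\big(\tfrac12(\psi^t-\varphi_0)(0)J\big)\,\exp\big(\rho_0X_2^t(z)\rho_0^{-1}\big), & |z|\le\varrho,\\[1mm]
q^t(iz)^{-1}, & |z+i|\le\varrho,\\[1mm]
\overline{g^*(t,\bar z)}, & |z-i|\le\varrho .
\end{cases}
\]
The matrix $\rho_0$ is real and commutes with $J$. The entrywise conjugate of a quaternion $v$ is $JvJ^{-1}$, so the first two symmetries in \eqref{eq:sym} are consistent on the discs around $\pm i$. It follows that $g^*$ is a finite product of exponentials of elements of $\mathfrak g$. By Lemma \ref{lem:runge}, $g^*\in\overline\Gcal$.

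\smallskip\noindent{\em Step 2: The chain.}
Choose $g\in\Gcal$ close to $g^*$. Inserting the factor $E(0,0)=1$ if necessary, and using $-S(\gamma)=S(\gamma+\pi)$, we can write $g$ in the form \eqref{eq:g} with $N$ a multiple of $4$ and with continuous functions $\beta_j:T\to\R$. Consider the chains with these parameters. We claim that if $g$ is close enough to $g^*$, then we can arrange that for all $t\in T$ and $l=1,2$,
\begin{equation}\label{eq:data}
\begin{gathered}
\big\|\Mcal_l[\varphi_N^t]-\Mcal_l[\psi^t]\big\|_{r,[0,L]}<2\eta,\\
|F_N^t(0)-F^t(0)|<\eta,\qquad|\varphi_N^t(0)-\psi^t(0)|<\eta .
\end{gathered}
\end{equation}
Indeed, the matrices $g_l$ of Claim \ref{cl:chain} are uniformly close to $\exp X_l^t$ on $\{|\zeta|\le\varrho\}$. So the first inequality follows from \ref{c:1}, \ref{c:2}, \eqref{eq:Bl}, and the continuity properties recorded at the start of Section \ref{sec:response}. The second follows from \ref{c:3} and the Cauchy estimates at $z=-i$. By the last part of \ref{c:2}, the continuous function $\varphi_N^t(0)-\psi^t(0)$ is uniformly close to $4\pi\Z$. As $T$ is connected, it is close to a single value $4\pi n$. Replacing $\beta_N$ by $\beta_N-2\pi n$ leaves $g$ unchanged and gives the third inequality.

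\smallskip\noindent{\em Step 3: Convergence.}
We show that these chains satisfy the conclusion of the lemma when $\eta$ is small. Otherwise there are $\eta_n\to0$ and $t_n\to t$ in $T$ such that the conclusion fails at $t_n$ for the chain constructed with $\eta=\eta_n$. Let $\varphi^{(n)}$ and $F^{(n)}$ be the angle function and the frame of its last term at $t_n$. By \eqref{eq:data} and Lemma \ref{lem:response}\ref{r:i}, we have $\Mcal_l[\varphi^{(n)}]\to\Mcal_l[\psi^t]$ in $\Cscr^r([0,L])$. Lemma \ref{lem:response}\ref{r:ii} gives
\[
\varphi_x^{(n)}(\cdot,0)\to\psi^t_x(\cdot,0),\qquad\varphi_y^{(n)}(0,\cdot)\to\psi_y^t(0,\cdot)\qquad\text{in }\Cscr^r([0,L]).
\]
Since also $\varphi^{(n)}(0)\to\psi^t(0)$, the Goursat data converge in $\Cscr^{r+1}$, and hence $\varphi^{(n)}\to\psi^t$ in $\Cscr^{r+1}([0,L]^2)$. Moreover $F^{(n)}(0)\to F^t(0)$, so $F^{(n)}\to F^t$ in $\Cscr^r([0,L]^2)$ by \eqref{eq:frame}. But $\psi^{t_n}$ and $F^{t_n}$ have the same limits, a contradiction. This proves Lemma \ref{lem:approx}.\qed

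\section{Proofs of Lemmas \ref{lem:ext} and \ref{lem:jets}}\label{sec:rest}

\begin{proof}[Proof of Lemma \ref{lem:ext}]
Let $\varphi$ be the given solution. Consider the pairs $(R,\Phi)$ in which $R=I_1\times I_2$ is a nonempty open rectangle, the set $\Omega\cap R$ projects onto both $I_1$ and $I_2$, and $\Phi$ is a smooth solution on $R$ which equals $\varphi$ on $\Omega\cap R$. Small squares in $\Omega$ give such pairs. By Zorn's lemma there is a pair which is maximal with respect to extension. It suffices to show that $\Omega\subset R$ for this pair.

If not, the connected set $\Omega$ contains a point of $\partial R$. The four sides are treated alike, so assume that this point is $(b,y_0)$ with $b=\sup I_1$. Then there are $y_1\in I_2$ and $\delta>0$ such that $(b-\delta,b+\delta)\times\{y_1\}\subset\Omega$ and $b-\delta\in I_1$. Put $I_1'=I_1\cup[b,b+\delta)$ and $R'=I_1'\times I_2$. The functions $\Phi$ and $\varphi$ together define a smooth function on $I_1'\times\{y_1\}$. Use it, and the values of $\Phi$ on a vertical segment crossing $R$, as Goursat data. This gives a solution $\Phi'$ on $R'$ which extends $\Phi$.

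Let $(x,y)\in\Omega\cap R'$ with $x\ge b$, and let $I$ be the closed interval with endpoints $y_1$ and $y$. Since $(x,y_1)\in\Omega$, orthoconvexity gives $\{x\}\times I\subset\Omega$. For each $y'\in I$, the horizontal line at height $y'$ contains both $(x,y')$ and a point of $\Omega\cap R$. So $\Omega$ contains $[b',x]\times\{y'\}$ for some $b'<b$. It follows that $[b,x]\times I\subset\Omega$, and that $\varphi=\Phi'$ on $\{b\}\times I$ by continuity. The two solutions also agree on $[b,x]\times\{y_1\}$, hence at $(x,y)$ by uniqueness. Thus $(R',\Phi')$ is a larger pair, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:jets}]
Choose $L$ with $\Lambda\subset(0,L)^2$. Add to the Goursat data of $\psi$ on the $x$-axis a multiple of a function $a\in\Cscr^\infty_c((0,L))$. The first variation $v$ of the solution satisfies
\[
v(x,y)=a(x)+\int_0^x\!\int_0^yv\cos\psi .
\]
Gronwall's inequality gives $|v(x,y)-a(x)|\le C\|a\|_{L^1}$ on $[0,L]^2$. For $j\ge1$ we have
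\[
\partial_y^jv=\int_0^x\partial_y^{j-1}(v\cos\psi)\,d\xi,\qquad\partial_x^jv=a^{(j)}(x)+\int_0^y\partial_x^{j-1}(v\cos\psi)\,d\xi .
\]
By induction, with a constant $C$ independent of $a$, it follows that for $1\le j\le k$,
\begin{equation}\label{eq:var}
|\partial_y^jv|\le C\|a\|_{L^1},\qquad|\partial_x^jv-a^{(j)}(x)|\le C\Big(\|a\|_{L^1}+\sum_{l<j}|a^{(l)}(x)|\Big).
\end{equation}

Fix $p=(x_p,y_p)\in\Lambda$ and $0\le n\le k$. Take
\[
a(x)=\frac{(x-x_p)^n}{n!}\,\chi\Big(\frac{x-x_p}{\delta}\Big),
\]
where $\chi$ is a cutoff function equal to $1$ near $0$. As $\delta\to0$, the jet of $a$ at $x_p$ is fixed, $\|a\|_{L^1}\to0$, and $a$ vanishes near the first coordinates of the other points of $\Lambda$. By \eqref{eq:var} and the estimate for $v-a$, a subsequence of the vectors $\Jcal(v)$ converges to a vector with the following properties. Its entries at the other points of $\Lambda$ vanish, and so do its entries $\partial_y^j$ at $p$ for $j\ge1$. Its entries $\partial_x^j$ at $p$ vanish for $j<n$, and its entry $\partial_x^n$ at $p$ equals $1$.

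Do the same on the $y$-axis for $1\le n\le k$. Altogether we obtain $d$ limit vectors, which form a triangular system and hence a basis of $\R^d$. So there are $d$ perturbations of the Goursat data whose first variations are mapped by $\Jcal$ to a basis. Let $\psi^\tau$ be the solution obtained by adding their linear combination with coefficients $\tau\in\R^d$. The inverse function theorem completes the proof.
\end{proof}

This concludes the proof of Theorem \ref{th:main}.

\section{Solitons and the shape of the domain}\label{sec:solitons}

The zero solution of \eqref{eq:sg} is the angle function of a front whose image is a straight line. The solutions obtained from it by finitely many transformations \eqref{eq:BT} with pairwise distinct positive values of $s$ are the classical multi-solitons made of kinks and antikinks \cite{RogersSchief}. The values of $s$ determine their velocities.

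\begin{corollary}\label{co:solitons}
Let $I\subset(0,\infty)$ be a nonempty open interval. Every smooth solution of \eqref{eq:sg} on an orthoconvex domain is a limit, smoothly on compact sets, of multi-soliton solutions for which all the values of $s$ lie in $I$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{th:main} with $\varphi_0=0$ and any $s\in I$. The last term of the chain depends continuously on the values of $s$ used at its finitely many steps. A small perturbation makes these values pairwise distinct.
\end{proof}

Some condition on the shape of the domain is needed, both here and in Theorem \ref{th:main}.

\begin{remark}\label{rk:U}
Consider the simply connected domain
\[
\Omega=\big((-2,2)\times(-1,2)\big)\setminus\big([-1,1]\times[0,2)\big).
\]
Let $b$ be a smooth function which vanishes for $y\le1/2$ and has $b'(1)=4$. Let $\Phi$ be the solution of \eqref{eq:sg} on $\R^2$ with $\Phi(x,0)=0$ and $\Phi(3/2,y)=b(y)$. It vanishes for $y\le1/2$. So the function $\psi$ which equals $\Phi$ for $x>1$ and $0$ elsewhere is a smooth solution on $\Omega$, and $\psi_y(3/2,1)-\psi_y(-3/2,1)=4$. Every iterated transform $\varphi$ of the zero solution on $\Omega$ extends to $\R^2$, and hence satisfies
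\[
\big|\varphi_y(3/2,1)-\varphi_y(-3/2,1)\big|=\Big|\int_{-3/2}^{3/2}\sin\varphi(x,1)\,dx\Big|\le3 .
\]
Therefore $\psi$ is not a smooth limit of such transforms.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGRS}
D.~Agafontsev, A.~Gelash, S.~Randoux, and P.~Suret.
Multisoliton interactions approximating the dynamics of breather solutions.
arXiv:2308.12361.

\bibitem{AFL}
A.~Alarc\'on, F.~Forstneri\v c, and F.~J. L\'opez.
{\em Minimal surfaces from a complex analytic viewpoint}.
Springer, Cham, 2021.

\bibitem{AndersenLempert}
E.~Anders\'en and L.~Lempert.
On the group of holomorphic automorphisms of $\C^n$.
{\em Invent. Math.}, 110:371--388, 1992.

\bibitem{Backlund}
A.~V. B\"acklund.
Om ytor med konstant negativ kr\"okning.
{\em Lunds Univ. \AA rsskr.}, 19, 1883.

\bibitem{BGO}
M.~Bertola, T.~Grava, and G.~Orsatti.
Soliton shielding of the focusing nonlinear Schr\"odinger equation.
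arXiv:2112.05985.

\bibitem{Bianchi}
L.~Bianchi.
Ricerche sulle superficie elicoidali e sulle superficie a curvatura costante.
{\em Ann. Scuola Norm. Sup. Pisa}, 2:285--341, 1879.

\bibitem{Hlavac}
A.~Hlav\'a\v c.
On multisoliton solutions of the constant astigmatism equation.
arXiv:1503.06754.

\bibitem{Krichever}
I.~M. Krichever.
An analogue of d'Alembert's formula for the equations of the principal chiral field and for the sine-Gordon equation.
{\em Soviet Math. Dokl.}, 22:79--84, 1980.

\bibitem{Lie}
S.~Lie.
Zur Theorie der Fl\"achen konstanter Kr\"ummung, III and IV.
{\em Arch. Math. Naturvidensk.}, 5:282--306 and 328--358, 1880.

\bibitem{Marchenko}
V.~A. Marchenko.
The Cauchy problem for the KdV equation with non-decreasing initial data.
In {\em What is integrability?}, pages 273--318. Springer, Berlin, 1991.

\bibitem{PressleySegal}
A.~Pressley and G.~Segal.
{\em Loop groups}.
Oxford University Press, 1986.

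\bibitem{RogersSchief}
C.~Rogers and W.~K. Schief.
{\em B\"acklund and Darboux transformations}.
Cambridge University Press, 2002.

\bibitem{SegalWilson}
G.~Segal and G.~Wilson.
Loop groups and equations of KdV type.
{\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 61:5--65, 1985.

\bibitem{Simon}
B.~Simon.
A new approach to inverse spectral theory, I. Fundamental formalism.
{\em Ann. of Math. (2)}, 150:1029--1057, 1999.

\bibitem{Sym}
A.~Sym.
Soliton surfaces and their applications.
In {\em Geometric aspects of the Einstein equations and integrable systems}, Lecture Notes in Phys. 239, pages 154--231. Springer, Berlin, 1985.

\bibitem{TerngUhlenbeck}
C.-L. Terng and K.~Uhlenbeck.
B\"acklund transformations and loop group actions.
{\em Comm. Pure Appl. Math.}, 53:1--75, 2000.

\bibitem{Toda}
M.~Toda.
Initial value problems of the sine-Gordon equation and geometric solutions.
{\em Ann. Global Anal. Geom.}, 27:257--271, 2005.

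\bibitem{Uhlenbeck}
K.~Uhlenbeck.
On the connection between harmonic maps and the self-dual Yang--Mills and the sine-Gordon equations.
{\em J. Geom. Phys.}, 8:283--316, 1992.

\end{thebibliography}

\end{document}
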